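\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite group automorphisms with a large cycle:\\ classification for every threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be an automorphism of a finite group $G$, and let $\lambda(\alpha)$ be the length of its longest cycle divided by $|G|$. Bors classified the pairs $(G,\alpha)$ with $\lambda(\alpha)\geq\frac12$. We show that for every $\rho>0$, the pairs with $\lambda(\alpha)\geq\rho$ arise by one explicit construction from finitely many computable three-parameter families. For $\lambda(\alpha)>\frac14$, we give the complete list. It follows that $\alpha$ has a cycle of length $\ord(\alpha)$ whenever $\lambda(\alpha)>\frac18$, and this is sharp. We also determine the set of all values of $\lambda$. Each value is attained on an abelian group, and the closure of the set is a Cantor set of Hausdorff dimension $0$.
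\end{abstract}

\section{Introduction}

\subsection{Background, definitions and main results}

In 1974, Horo\v{s}evski\u{\i} \cite{Hor74} proved that an automorphism of a nontrivial finite group $G$ has order less than $|G|$. This paper is about the automorphisms which come within a constant factor of that bound. We use the language of Bors \cite{Bor16}, omitting his adjective ``periodic''.

\begin{definition}
A \textbf{finite dynamical group} (\textbf{FDG}) is a pair $(G,\alpha)$ with $G$ a finite group and $\alpha\in\Aut(G)$. Homomorphisms of FDGs are group homomorphisms commuting with the automorphisms. We write $\cl(g)$ for the length of the cycle of $g$ under $\alpha$ and set
\[\Lambda(\alpha):=\max_{g\in G}\cl(g),\qquad\lambda(\alpha):=\Lambda(\alpha)/|G|,\qquad\mu(\alpha):=\ord(\alpha)/|G|.\]
A cycle of length $\ord(\alpha)$ is called \textbf{regular}. For a unit $u$ of a finite commutative ring $R$, the FDG $\M(R,u)$ is the additive group of $R$ with multiplication by $u$.
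\end{definition}

Bors \cite{Bor16} showed that $G$ is abelian if $\lambda(\alpha)>\frac12$, classified the FDGs with $\lambda(\alpha)\geq\frac12$, and found two gaps in the set of values of $\lambda$. For smaller thresholds, he later bounded the index \cite{Bor17} and the derived length \cite{Bor20} of the solvable radical in terms of $\mu(\alpha)$. He also proved that $\lambda(\alpha)\geq\frac13$ forces a regular cycle \cite{Bor14}. The elementary abelian FDGs with $\mu(\alpha)\geq\frac14$ are covered by work of Guest, Morris, Praeger and Spiga \cite{GMPS}.

We extend the classification, and the description of the values of $\lambda$, to the whole interval $(0,1]$. The basic construction is the following, where $\F_q[\eps]:=\F_q[X]/(X^2)$.

\begin{definition}\label{lineDef}
A \textbf{line} over an FDG $(H,\beta)$ is a triple $(R,u,\theta)$. Here $R$ is a finite field or one of the rings $\Z/p^a\Z$, $\F_p[\eps]$ for an odd prime $p$, $u$ is a unit with $R=\Z[u]$, and $\theta:H\to R^*$ is a homomorphism which is \textbf{invariant}, i.e., $\theta\circ\beta=\theta$. We require the line to be of one of two kinds:
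\begin{itemize}
\item[(a)] $u-1$ is a unit. Then we set $v:=0$ and $\pi:=\ord(u)$.
\item[(b)] $R=\Z/p^a\Z$, $u\equiv1\pmod p$, and $\theta(h)\not\equiv1\pmod p$ for some $h\in H$. Then we set $v:=1$ and $\pi:=p^a$.
\end{itemize}
The \textbf{extension of $(H,\beta)$ by the lines} $(R_i,u_i,\theta_i)$, $i=1,\dots,s$ (where $s\geq0$), is the group $G=(R_1\times\dots\times R_s)\rtimes H$, with $H$ acting on $R_i$ via $\theta_i$, together with the automorphism
\begin{equation}\label{extEq}
\alpha\big((x_i)_i,h\big):=\big((u_ix_i+(1-\theta_i(h))v_i)_i,\ \beta(h)\big).
\end{equation}
We also call the subgroups $R_i$ \textbf{lines of $G$}. An FDG is \textbf{reduced} if it is not isomorphic to such an extension with $s\geq1$.
\end{definition}

Let $\pi_i(h)$ be the least common multiple of $\ord(u_i)$ and the additive order of $(1-\theta_i(h))v_i$. Then $\pi_i(h)\leq\pi_i\leq|R_i|$, and we will see that
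\begin{equation}\label{lcmEq}
\ord(\alpha)=\lcm(\ord(\beta),\pi_1,\dots,\pi_s),\qquad\Lambda(\alpha)=\max_{h\in H}\lcm(\cl(h),\pi_1(h),\dots,\pi_s(h)).
\end{equation}

The dihedral and generalized quaternion $2$-groups already give infinitely many reduced FDGs with $\lambda$-value $\frac12$. The next definition captures families of this sort.

\begin{definition}\label{modelDef}
Let $b$ be a positive integer. Take a positive integer $M$ all of whose prime divisors divide $b$, elements $u\in(\Z/M\Z)^*$ and $v\in\Z/M\Z$, an FDG $(S,\sigma)$ with $|S|\leq b$, and an invariant homomorphism $\theta:S\to(\Z/M\Z)^*$. Endow $W:=\Z/M\Z\rtimes_\theta S$ with the automorphism $(x,s)\mapsto(ux+(1-\theta(s))v,\sigma(s))$. Let $K\unlhd U\leq W$ be subgroups preserved by it such that $U\supseteq b(\Z/M\Z)$ and $bx=0$ for all $(x,s)\in K$. Then the FDG $U/K$ is called a \textbf{$b$-model}.
\end{definition}

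Given $M,u,v$, the number of choices for $S,\sigma,\theta,U,K$ is bounded in terms of $b$. Indeed, $(\Z/M\Z)^*$ has bounded rank, $U$ corresponds to a subgroup of a quotient of $W$ of order at most $b^2$, and $K$ lies in a subgroup of order at most $b^2$. In this sense, the $b$-models form finitely many families with parameters $M,u,v$. Our first main result is the classification for an arbitrary threshold.

\begin{theorem}\label{allTheo}
For every rational $\rho\in(0,1]$, one can compute positive integers $b$ and $e$, with $b\mid e$, such that the following hold.

(1) Every FDG $(G,\alpha)$ with $\mu(\alpha)\geq\rho$, and so every FDG with $\lambda(\alpha)\geq\rho$, is isomorphic to an extension of a $b$-model by lines.

(2) Conversely, let $(G,\alpha)$ be an extension of a $b$-model $H$ by lines. Let $D$ be the image of $e(\Z/M\Z)$ in $H$, so that $|H/D|\leq be$, and set
\[\Lambda^*:=\max_{h\in H}\lcm\big(|D|\cdot\cl(hD),\pi_1(h),\dots,\pi_s(h)\big).\]
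Then $\lambda(\alpha)\geq\rho$ if and only if $\Lambda^*\geq\rho|G|$, and in that case $\Lambda(\alpha)=\Lambda^*$.
\end{theorem}

Above $\frac14$, we can write down the families, and the decomposition is unique. In a central product of FDGs, we use the given automorphism on each factor.

\begin{theorem}\label{quarterTheo}
The reduced FDGs $(H,\beta)$ with $\mu(\beta)>\frac14$ are, up to isomorphism, the following. In points 5--7, $R$ denotes $\Z/3^a\Z$ with $a\geq1$ or $\F_3[\eps]$.
\begin{enumerate}
\item The trivial FDG; $\mu(\beta)=1$.
\item One of $\Z/2\Z$, $\Z/4\Z$, $(\Z/2\Z)^2$, $(\Z/2\Z)^3$, $\Z/2\Z\times\Z/4\Z$ with an automorphism of order $|H|/2$; or a dihedral or generalized quaternion $2$-group $\langle y,x\rangle$ of order at least $8$, where $\langle y\rangle$ has index $2$, with $y\mapsto y^u$, $x\mapsto xy$ and $u\equiv1\pmod4$. Here $\mu(\beta)=\frac12$.
\item The central product of $\mathrm{Q}_8$, with an automorphism of order $3$, and an FDG from point 2, identifying their fixed central involutions; $\mu(\beta)=\frac38$.
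\item For $p\in\{2,3\}$: $\M(R',u)$, where $R'$ is $\F_{p^2}[\eps]$ or the Galois ring of order $p^4$ and characteristic $p^2$, and $u$ has order $p(p^2-1)$; $\mu(\beta)=\frac38$ or $\frac8{27}$, respectively.
\item $\M(R,u)$ with $u$ of order $|R|/3$; $\mu(\beta)=\frac13$.
\item The fiber product over $\Z/3\Z$ of the alternating group $\mathrm{A}_4$, with an automorphism of order $4$, and $\M(R,u)$, where $u$ generates $R^*$; $\mu(\beta)=\frac13$.
\item The central product of the nonabelian group of order $27$ and exponent $3$, with an automorphism of order $8$, and $\M(R,u)$, where $u$ generates $R^*$, identifying the center with the minimal nonzero ideal of $R$; $\mu(\beta)=\frac8{27}$.
\end{enumerate}
For an arbitrary FDG $(G,\alpha)$, each of the conditions $\lambda(\alpha)>\frac14$ and $\mu(\alpha)>\frac14$ holds if and only if $(G,\alpha)$ is isomorphic to an extension of one of these $(H,\beta)$ by lines such that
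\[\frac{\lcm(\ord(\beta),\pi_1,\dots,\pi_s)}{|H|\,|R_1|\cdots|R_s|}>\frac14.\]
The left-hand side then equals $\lambda(\alpha)$. The FDG $(H,\beta)$ together with the lines over it is determined by $(G,\alpha)$ up to isomorphism and reordering of the lines.
\end{theorem}

The threshold $\frac14$ is exactly the point at which $\lambda$ and $\mu$ begin to differ:

\begin{corollary}\label{regCor}
If $\mu(\alpha)>\frac14$ or $\lambda(\alpha)>\frac18$, then $\alpha$ has a regular cycle. Both bounds are sharp.
\end{corollary}

Our last main result determines all values of $\lambda$. Its first part is a divisibility version of Horo\v{s}evski\u{\i}'s bound.

\begin{theorem}\label{valueTheo}
(1) For every FDG $(G,\alpha)$, there is a factorization $|G|=mq_1\cdots q_s$, with $s\geq0$ and prime powers $q_i>1$, such that $\ord(\alpha)$ divides $m\cdot\lcm(q_1-1,\dots,q_s-1)$.

(2) The images of $\lambda$ and of $\mu$ on the class of all FDGs are both equal to
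\[\left\{\frac{\lcm(q_1-1,\dots,q_s-1)}{c\,q_1\cdots q_s}\ \middle|\ c\geq1\text{ an integer},\ s\geq0,\ q_1,\dots,q_s>1\text{ prime powers}\right\},\]
and every value is attained on an abelian group.

(3) The closure of this set in $[0,1]$ is a Cantor set of Hausdorff dimension $0$. In particular, every subinterval of $[0,1]$ contains a gap.

(4) It is decidable whether a given rational number lies in this set.
\end{theorem}

\subsection{Outline}

The tools are developed in Section \ref{toolSec} and applied in Section \ref{proofSec}. The main ideas are as follows.
\begin{enumerate}
\item For solvable $G$, we show that $\mu(\alpha)=\frac1k\prod_\tau(1-1/|\tau|)$ with an \emph{integer} $k$, the defect. Here $\tau$ runs through the distinct nontrivial irreducible $\Z[\alpha]$-modules involved in $G$.
\item If $\tau$ is large compared with $k$, then some power of $\alpha$ moves $\tau$ and nothing else. Coprime action of this power splits off a line.
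\item A reduced FDG therefore involves only small $\tau$. This forces a cyclic normal subgroup of bounded index, and an averaging argument turns the FDG into a model.
\item If $\mu(\alpha)>\frac14$, then $k\leq3$, and we can list the ways in which the splitting fails.
\end{enumerate}
The classification of finite simple groups enters through Theorem \ref{knownTheo}(2) and in Subsection \ref{simpleSubsec}.

\subsection{Notation}

Let $(G,\alpha)$ be an FDG and $\Gamma:=G\rtimes\langle\alpha\rangle$. A subgroup is \emph{admissible} if $\alpha$ preserves it. Admissible sections $X$ of $G$ are viewed as FDGs; $n(X)$ is the order of the induced automorphism, and $\mu(X):=n(X)/|X|$. A \emph{chief factor} of $G$ always means a chief factor of $\Gamma$ inside $G$, and it is \emph{inert} if $\Gamma$ centralizes it. We write $\Rad(G)$, $F(G)$ and $\Phi(G)$ for the solvable radical, the Fitting subgroup and the Frattini subgroup. The $p$-part of a positive integer $x$ is $x_p$, and $\phi$ is Euler's function. Standard facts on solvable groups and coprime action can be found in \cite{Hup67}.

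\section{Tools for the proofs}\label{toolSec}

\subsection{Known results and first properties of lines}

\begin{theorem}\label{knownTheo}
Let $(G,\alpha)$ be an FDG.

(1) (\cite[Theorem 2 and Corollary 1]{Hor74}) If $G\neq1$, then $\mu(G)<1$. If $G$ is nilpotent, then $\alpha$ has a regular cycle.

(2) (\cite[Theorem 1.1.1]{Bor17}) We have $[G:\Rad(G)]\leq\mu(G)^{-1.78}$, and $G$ is solvable if $\mu(G)>\frac1{10}$.

(3) (\cite[Theorem 1.1.1]{Bor17}, \cite[Corollary 1.1.8]{Bor16}) If $\mu(G)>\frac12$, then $G$ is a direct product of lines $\M(R_i,u_i)$ of kind (a). Each $u_i$ generates $R_i^*$, and at most one $R_i$ has odd order.

(4) (\cite[Theorem 1.1.9]{Bor16}, with (1)) The FDGs of $2$-power order with $\mu(G)=\frac12$ are those in point 2 of Theorem \ref{quarterTheo}.\qed
\end{theorem}

\begin{lemma}\label{lineLem}
(1) The formulas (\ref{lcmEq}) hold.

(2) Every FDG $G$ is an extension by lines of a reduced FDG $H$, and $\mu(H)\geq\mu(G)$.

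(3) If $G$ has a nontrivial cyclic normal Sylow $p$-subgroup $L$, then $L$ is a line of $G$ or $n(G)$ divides $n(G/L)|L|/p$.
\end{lemma}

\begin{proof}
For (1): The $\theta_i$ are constant on cycles of $\beta$. So the cycle length of $((x_i)_i,h)$ is the least common multiple of $\cl(h)$ and the cycle lengths of the $x_i$ under the maps $x\mapsto u_ix+(1-\theta_i(h))v_i$. The $i$-th map has order $\pi_i(h)$ and a regular cycle. For kind (a), take the cycle of $1$. For kind (b), use $(1+u+\dots+u^{j-1})_p=j_p$ and the fact that a permutation of prime power order has a regular cycle.

For (2): An invariant homomorphism from an extension to an abelian group kills $(u_i-1)R_i$ and all $(\theta_i(h)-1)R_i$, hence $R_i$. So successive extensions by lines combine into a single one, and we can use induction. The inequality follows from (\ref{lcmEq}).

For (3): By the Schur--Zassenhaus theorem, $G=L\rtimes_\theta H$ and $\alpha(H)=vHv^{-1}$ for some $v\in L=\Z/p^a\Z$. Thus $\alpha$ has the form (\ref{extEq}), and $\theta$ is invariant because $\Aut(L)$ is abelian. If $u\not\equiv1\pmod p$, then conjugating $H$ by $v/(1-u)$ achieves $v=0$, and $L$ is a line of kind (a). Let $u\equiv1\pmod p$. If some $(1-\theta(h))v$ is a unit, we rescale to $v=1$ and get a line of kind (b). Otherwise, each map $x\mapsto ux+(1-\theta(h))v$ has $p$-power order and preserves residues modulo $p$, so its order divides $p^{a-1}$.
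\end{proof}

\subsection{The defect}

Call an FDG $G$ \emph{tame} if $\alpha$ acts trivially on $G/\Rad(G)$. Its \emph{constituents} are then the composition factors of $\Rad(G)$ as a group with operator $\alpha$. Each has the form $\M(\F_q,\xi)$ with $\F_q=\F_p(\xi)$, and it is \emph{trivial} if $\xi=1$. The isomorphism classes of nontrivial constituents are the \emph{types} of $G$. For a type $\tau$, let $p_\tau$, $q_\tau$, $o_\tau$ and $\ell_\tau$ denote $p$, $q$, $\ord(\xi)$ and the multiplicity of $\tau$. Set
\begin{gather*}
m(G):=|G|\prod_\tau\frac{p_\tau^{\ell_\tau-1}}{q_\tau^{\ell_\tau}},\qquad N(G):=\lcm\big(m(G),(o_\tau)_\tau\big),\\
E(G):=|G|\prod_\tau\Big(1-\frac1{q_\tau}\Big)=m(G)\prod_\tau(q_\tau-1)\Big(\frac{q_\tau}{p_\tau}\Big)^{\ell_\tau-1}.
\end{gather*}
Thus $m(G)$ is $[G:\Rad(G)]$ times the product of the characteristics of all constituents, with one constituent of each type left out. Note that $N(G)\mid E(G)$, so $N(G)\leq|G|$. Also, $m(X)\mid m(G)$ and $N(X)\mid N(G)$ if $X$ is an admissible section of $\Rad(G)$ or a quotient of $G$ by a solvable admissible normal subgroup. The \emph{defect} of $G$ is $k(G):=E(G)/n(G)$, so that
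\begin{equation}\label{defectEq}
\mu(G)=\frac1{k(G)}\prod_\tau\Big(1-\frac1{q_\tau}\Big).
\end{equation}

\begin{lemma}\label{affLem}
(1) If $V$ is an elementary abelian FDG, then every map $x\mapsto\alpha(x)+c$ on $V$ has order dividing $N(V)$.

(2) Let $V$ be an admissible elementary abelian normal subgroup of $G$ of order $p^d$ whose constituents are all trivial. Then $n(G)/n(G/V)$ divides $p^{\lceil\log_p(d+1)\rceil}$, which is at most $pd$. If $\alpha$ centralizes $V$, then $n(G)/n(G/V)$ divides $p$.
\end{lemma}

\begin{proof}
For (1): Decompose $V$ into primary components. On the component of a type $\tau$, the map has a fixed point. So it is conjugate to $\alpha$, and its order divides $o_\tau p^{\ell_\tau-1}$. On the unipotent component, it has $p$-power order, which is a cycle length and hence divides the order of that component.

For (2): The automorphism $\alpha^{n(G/V)}$ acts on each coset of $V$ as an affine map, given by a unipotent matrix of size $d+1$. In the last case, these maps are translations.
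\end{proof}

The dichotomy in the next lemma comes from the proof of \cite[Theorem 2]{Hor74}.

\begin{lemma}[``Step Lemma'']\label{stepLem}
Let $B$ be a minimal admissible normal subgroup of $G$ which is a $p$-group, and set $n_0:=n(G/B)$. Then either (i) $n(G)=\lcm(n_0,n(B))$, or (ii) $n(G)=pn_0$ and $n(B)\mid n_0$. Moreover:

(1) If $B$ has a trivial constituent, then $n(G)\mid pn_0$.

(2) In case (ii), if $B$ is inert, then $G/B$ maps onto $(\Z/p\Z,\mathrm{id})$.

(3) In case (ii), if $G$ is solvable, then some constituent of $B$ is trivial or also occurs in $G/B$.
\end{lemma}

\begin{proof}
Set $z:=\alpha^{n_0}$. Since $[\Gamma,z]\leq B$, the subgroup $C_B(z)$ is normal in $\Gamma$. If it is trivial, then $C_G(z)$ is an admissible complement to $B$, and (i) holds. Otherwise $z$ centralizes $B$, as is necessarily the case in (1). Then $\delta(g):=z(g)g^{-1}$ defines a crossed homomorphism $G/B\to B$ commuting with $\alpha$, and $z^j(g)=\delta(g)^jg$. We get (i), with $n(G)=n_0$, if $\delta$ is trivial, and (ii) if not. This also proves (1) and (2).

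For (3): Choose a chief factor $X/Y$ with $B\leq Y$ such that $\delta$ is trivial on $Y$ but not on $X$. Then $\delta(X)\subseteq C_B(Y)$, so $Y$ centralizes $B$. If $X$ does so too, then $\delta$ induces a nonzero $\Z[\alpha]$-homomorphism $X/Y\to B$. Otherwise $C_B(X)=1$, so $X/Y$ is a $p'$-group. Then $\delta|_X$ is the coboundary of a unique element of $B$, which is nontrivial and fixed by $\alpha$.
\end{proof}

In particular, $\mu(G/K)\geq\mu(G)$ for every solvable admissible normal subgroup $K$. We use this without further mention.

\begin{proposition}\label{defectProp}
(1) If $G$ is solvable, then $n(G)\leq|F(G)|$.

(2) If $G$ is tame, then $n(G)\mid N(G)$. In particular, $k(G)$ is an integer.

(3) If $G$ is solvable, then the defect of every quotient of $G$ divides $k(G)$.

(4) If $G$ is solvable and has an inert chief factor of order $p$, then $p\mid k(G)$.
\end{proposition}

\begin{proof}
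For (1): Set $F:=F(G)$, $\Psi:=G\cap\Phi(\Gamma)$ and $V:=F/\Psi$. By Gasch\"utz's theorems \cite[III.3, III.4]{Hup67}, $V=F(G/\Psi)$ is abelian of squarefree exponent, self-centralizing in $G/\Psi$, and complemented in $\Gamma/\Psi$. On the cosets of a complement, $G/\Psi$ acts faithfully, and $\alpha$ acts as a map $x\mapsto\alpha(x)+c$ on $V$. A power of $\alpha$ acting trivially thus centralizes $G/\Psi$. By Lemma \ref{affLem}(1), $n(G/\Psi)\mid N(V)$. Hence $n(G)\leq|\Psi||V|=|F|$.

For (2): First let $G$ be solvable, and use induction on $|G|$. We may assume that there is a unique minimal admissible normal subgroup $B$, since otherwise $G$ embeds into a product of two proper quotients. Then $F$ is a $p$-group. If $\Psi=1$, we are done by the proof of (1), so let $B\leq\Psi$. In case (i) of the Step Lemma, the claim follows by induction and Lemma \ref{affLem}(1).

Consider case (ii). As $G/F$ acts faithfully on $V$, we have $n(G/F)\mid n(V)$, and $n(V)_p\mid m(V)\mid m(G/B)$. Every type $\tau$ with $p\mid o_\tau$ occurs in $G/F$, so $N(G/B)_p=m(G/B)_p$. By Lemma \ref{stepLem}(3), $p\cdot m(G/B)\mid m(G)$. Hence $n(G)=p\cdot n(G/B)$ divides $N(G)$.

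If $G$ is tame, each $g\in G$ lies in the solvable admissible subgroup $X=\Rad(G)\langle g\rangle$, and $N(X)\mid N(G)$.

For (3): It suffices to consider $G/B$ with $B$ as in the Step Lemma. Call a type new if it does not occur in $G/B$. We must show that $n(G)/n(G/B)$ divides the integer
\[E(G)/E(G/B)=|B|\prod_{\tau\text{ new}}(1-1/q_\tau).\]
This integer is divisible by $m(B)$ and by $o_\tau$ for each new $\tau$, while $o_\tau\mid n(G/B)$ for all other $\tau$. That settles case (i). In case (ii), it is divisible by $p$, by Lemma \ref{stepLem}(3).

For (4): By (3), we may assume that the factor is a subgroup $B$. In case (i), $k(G)=p\cdot k(G/B)$. In case (ii), $G$ maps onto $(\Z/p\Z,\mathrm{id})$, which has defect $p$.
\end{proof}

\subsection{Splitting off lines}

In this subsection, $G$ is tame and $\tau=\M(\F_q,\xi)$ is a type of $G$, of characteristic $p$ and multiplicity $\ell$. We say that a power $\gamma\neq1$ of $\alpha$ \emph{isolates} $\tau$ if $p\nmid\ord(\gamma)$, $[G,\gamma]$ is a $p$-group, and $\gamma$ centralizes all constituents not of type $\tau$.

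\begin{lemma}[``Isolation Lemma'']\label{isoLem}
There is a power $\gamma$ of $\alpha$, of order $w$ dividing $q-1$, such that
\begin{equation}\label{isoEq}
\Big(\frac qp\Big)^{\ell-1}\cdot\frac{q-1}w\ \text{ divides }\ k(G),
\end{equation}
and which isolates $\tau$ unless $w=1$.
\end{lemma}

\begin{proof}
Let $N'$ be the least common multiple of $m(G)$ and the $o_{\tau'}$ with $\tau'\neq\tau$. Set $\gamma:=\alpha^{N'}$ and $w:=N(G)/N'$. Then $\gamma$ acts on $\tau$ with order $w$ and trivially on all other constituents, and $\gamma^w=1$ by Proposition \ref{defectProp}(2). Since $k(G)$ is a multiple of $E(G)/(N'w)$, and $N'$ divides $m(G)\prod_{\tau'\neq\tau}(q_{\tau'}-1)$, we obtain (\ref{isoEq}).

Let $w>1$ and $\Delta:=\Rad(G)\langle\alpha\rangle$. Every $p'$-chief factor $B$ of $\Delta$ inside $\Rad(G)$ satisfies $n(B)\mid N(B)\mid N'$, and the chief factors above $\Rad(G)$ are central. So $\gamma$ lies in the common centralizer of the $p'$-chief factors of $\Delta$. That group is $r$-nilpotent for all primes $r\neq p$, hence nilpotent modulo $O_p(\Delta)$. Therefore $\gamma$ centralizes every chief factor of $\Delta/O_p(\Delta)$, and $\tau$ does not occur in $G/O_p(G)$. Proposition \ref{defectProp}(2) now gives $n(G/O_p(G))\mid N'$, that is, $[G,\gamma]\leq O_p(G)$.
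\end{proof}

Suppose that $\gamma$ has order $w$ and isolates $\tau$. Set $L:=[G,\gamma]$ and $H:=C_G(\gamma)$. By coprime action, $G=LH$, $L=[L,\gamma]$ and $L\cap H\leq L'$, and $\gamma$ acts on $\tau$ as an element $\zeta\in\F_q^*$ of order $w$. All constituents of $L/L'$ have type $\tau$, and none of $G/L$ does.

\begin{lemma}[``Splitting Lemma'']\label{splitLem}
(1) Let $q=p$. If $L$ is nonabelian, then $w=2$. If $L$ is abelian and $\mu(G)\geq\frac1{p+1}$, then $L$ is a line of kind (a) with complement $H$.

(2) Let $q>p$, $\ell=1$ and $\F_p(\zeta)=\F_q$. If $L$ is abelian, then it is a line of kind (a) with complement $H$. Otherwise $q$ is a square, $w\mid\sqrt q+1$, $L'$ is centralized by $\gamma$ and by $L$, and the eigenvalues of $\alpha$ on $L'$ are conjugates of $\xi^{\sqrt q+1}$.
\end{lemma}

\begin{proof}
As $L'/[L',L]$ is a quotient of $\bigwedge^2(L/L')$, the eigenvalues of $\alpha$ on its constituents have the form $\xi^{p^i+p^j}$, and those of $\gamma$ are the corresponding $\zeta^{p^i+p^j}$.

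For (1): If $L'\neq1$, then $\zeta^2\in\{1,\zeta\}$, so $w=2$. Let $L$ be abelian, so $G=L\rtimes H$, and set $\bar H:=H/C_H(L)$. Then $n(G)=\lcm(n(L),n(H))$, and $n(\bar H)$ divides both $n(L)$ and $n(H)$. Hence $\mu(L)/n(\bar H)\geq\frac1{p+1}$. Since $n(L)\mid(p-1)p^{\ell-1}$, this yields $n(L)_p=p^{\ell-1}$ and $n(\bar H)<p$.

Multiplying the $p$-part of $\alpha|_L$ by a scalar of order $p-1$ gives an automorphism of $L$ with $\mu$-value $1-\frac1p$. By Theorem \ref{knownTheo}(3), $L$ is cyclic or of order $p^2$. So $L\cong\M(R,u)$, where $R=\Z[u]$ is $\Z/p^\ell\Z$ or $\F_p[\eps]$. The $p'$-part of $\alpha|_L$ is a scalar and $n(\bar H)<p$, so $\alpha$ centralizes $\bar H$. Thus $H$ acts via an invariant homomorphism to $R^*$.

For (2): If $L$ is abelian, then $L=\F_q$, and $H$ acts by multiplications because it commutes with $\zeta$. So $L$ is a line. Otherwise, $\gamma$ centralizes $L'$ since $\ell=1$, and hence so does $[G,\gamma]=L$. Then $\zeta^{p^i+p^j}=1$ for each eigenvalue $\xi^{p^i+p^j}$ on $L'$. The automorphism $x\mapsto x^{p^{j-i}}$ of $\F_q$ thus inverts the generator $\zeta\neq\pm1$, so it has order $2$. The remaining claims follow.
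\end{proof}

\subsection{Automorphisms of powers of simple groups}\label{simpleSubsec}

This subsection is only needed for Theorem \ref{valueTheo}. Let $S$ be a simple group of Lie type with field parameter $q=p^f$, other than the Tits group. We use these standard facts \cite[Sections 2.2--2.5]{GLS}.
\begin{itemize}
\item $\Aut(S)=STY$, where $T$ is the abelian $p'$-group of diagonal automorphisms, and the group $Y$ of field and graph automorphisms normalizes $T$. We have $|Y|=fg$ with $g\mid\gcd(6,|S|)$, and $g=1$ for $\mathrm{PSL}_2(q)$.
\item The number $d:=[T:T\cap S]$ divides the order of the Weyl group of $S$, unless $S$ is unitary. In the unitary case, $d\mid q+1$, and $q+1$ divides the index of a Borel subgroup. So $d\mid[S:T\cap S]$ in all cases, that is, $|T|$ divides $|S|$.
\item $|S|_p=q^\nu$, with $\nu=1$ only for $\mathrm{PSL}_2(q)$. A Sylow $p$-subgroup has a normal series with at most $\nu$ elementary abelian factors, so its exponent is at most $p^\nu$.
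\item $d|S|/q^\nu$ is a product of factors $q^i\pm1$ and, for ${}^3D_4(q)$, the factor $(q^{12}-1)/(q^4-1)$. Every prime divisor of $d$ divides $q^2-1$. Unless $S$ is a Suzuki group, $(q^2-1)/\gcd(2,q-1)$ divides $|S|$.
\end{itemize}
For all other nonabelian simple groups, $\Out(S)$ has exponent at most $2$.

\begin{lemma}\label{simpleLem}
Let $S$ be a nonabelian finite simple group and $r$ a prime divisor of $|S|$. Then the order of every $r$-element $y\in\Aut(S)$ divides $|S|$.
\end{lemma}

\begin{proof}
If $\Out(S)$ has exponent at most $2$, this holds because the Sylow $2$-subgroups of $S$ are not cyclic. So let $S$ be of Lie type.

We first show that $rf_r$ divides $|S|$. This is clear for $r=p$. Since $q$ is an $f_r$-th power, a congruence $q^i\equiv\pm1$ modulo an odd $r$ also holds modulo $rf_r$, and $q^2\equiv1\pmod{8f_2}$ for odd $q$. The last fact above now gives the claim. Use the divisor $(q^2-1)/\gcd(2,q-1)$ if $r\mid q^2-1$ and $S$ is not a Suzuki group, and the order formula otherwise. Consequently, $|Y|_r$ divides $|S|$.

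Next, if $P$ is normal in an $r$-group $P\langle x\rangle$, then
\begin{equation}\label{powerEq}
(ax)^{|P|}=x^{|P|}\quad\text{for all }a\in P.
\end{equation}
This follows by induction, factoring out a central subgroup of order $r$ contained in $P$. By Sylow's theorem, all $r$-elements of the coset $Sy$ therefore have conjugate $|S|_r$-th powers. After conjugating $y$, this coset contains an element $tx$ with $r$-elements $t\in T$ and $x\in Y$. Applying (\ref{powerEq}) to the Sylow $r$-subgroup of $T$, we get $(tx)^{|S|_r}=x^{|S|_r}=1$.
\end{proof}

Write $n\preceq A$ if $A=mq_1\cdots q_s$ with prime powers $q_i>1$ and $n\mid m\cdot\lcm(q_1-1,\dots,q_s-1)$.

\begin{lemma}\label{wreathLem}
If $o$ is the order of an automorphism of a nonabelian finite simple group $S$ and $j\geq1$, then $jo\preceq|S|^j$.
\end{lemma}

\begin{proof}
For primes $r$ dividing $|S|$, Lemma \ref{simpleLem} gives $(jo)_r\leq r^{j-1}|S|_r\leq|S|_r^j$. Let $x$ be the largest divisor of $jo$ coprime to $|S|$; we may assume $x>1$. It suffices to find a prime $p\mid|S|$ with $(jo)_p\,p^{\phi(x)}\leq|S|_p^j$, for then we can take $s=1$ and $q_1=p^{\phi(x)}$.

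If $o\mid|S|$, then $x\mid j$, and $p=2$ works, because $j_2\cdot2^{\phi(x)}\leq4^{j-1}\leq|S|_2^{j-1}$. Otherwise $S$ is of Lie type, $f\geq2$ and $x\mid jf$. Let $p$ be the characteristic and $p^a:=(jf)_p$. Then $a+\phi(x)\leq p^ax-1\leq jf-1$. If $\nu\geq2$, we obtain
\[\log_p\big((jo)_p\,p^{\phi(x)}\big)\leq\nu+1+a+\phi(x)\leq\nu+jf\leq\nu jf.\]
If $\nu=1$, then $g=1$, and the left-hand side is at most $1+a+\phi(x)\leq jf$.
\end{proof}

\section{Proofs of the main results}\label{proofSec}

\subsection{Proof of Theorem \ref{allTheo}}

Here ``bounded'' means bounded by a computable function of $\rho$. For (1), by Lemma \ref{lineLem}(2), we must show that a reduced FDG $(H,\beta)$ with $\mu(\beta)\geq\rho$ is a $b$-model. This is done in Steps 1--3. Step 4 proves (2).

\medskip\noindent\emph{Step 1: Some bounded power $\beta_1$ of $\beta$ is tame and has only trivial constituents.}

By Theorem \ref{knownTheo}(2), $j:=n(H/\Rad(H))$ is bounded. The FDG $(H,\beta^j)$ is tame. With $t:=j/\rho$, its $\mu$-value is at least $1/t$, and so its defect is at most $t$. Suppose that it has a type with $q>(t+1)^2$. By the Isolation Lemma, this type is isolated by some $\gamma$ of order $w\geq(q-1)/t>\sqrt q+1$, and $\ell=1$ unless $q=p$. In particular, $\F_p(\zeta)=\F_q$.

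By the Splitting Lemma, $L=[H,\gamma]$ is a line of kind (a) for $\beta^j$, with complement $C_H(\gamma)$. Both subgroups are $\beta$-admissible. As $\beta$ commutes with $\beta^j$, it acts on $L$ as a unit $u$ of the ring $R=\Z[\beta^j|_L]$, and $u-1$ is a unit because $u^j-1$ is. So $L$ is a line for $\beta$, a contradiction. Hence all types have bounded order, and Step 1 follows.

\medskip\noindent\emph{Step 2: $H$ has a cyclic characteristic subgroup $C$ of bounded index, and the prime divisors of $|H|$ are bounded.}

Let $Y<X$ be characteristic subgroups of $\Rad(H)$ with $X/Y$ elementary abelian of order $p^d$. Lemma \ref{affLem}(2), applied in $H/Y$, gives $\mu(\beta_1)\leq pd/p^d$. So either $p^d$ is bounded, or $d=1$ and $\beta_1$ centralizes $X/Y$. Hence a bounded power $\beta_2$ of $\beta_1$ centralizes all such sections. So does the normal subgroup $[H,\beta_2]\leq\Rad(H)$, which is therefore nilpotent. Thus $\beta_2$ acts trivially on $H/F(H)$.

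Let $p_i^{d_i}$ be the orders of the factors of the Frattini series of the Sylow subgroups of $F(H)$. By Lemma \ref{affLem}(2), $\ord(\beta_2)\leq\prod_ip_i$. Therefore
\[[H:F(H)]\prod_ip_i^{d_i-1}\leq\mu(\beta_2)^{-1}.\]
A term of a Frattini series is cyclic as soon as its Frattini quotient is. So the product $C$ of the first cyclic terms of these series has index at most $\mu(\beta_2)^{-2}$.

If a prime $p>\max([H:C],1/\rho)$ divided $|H|$, then the Sylow $p$-subgroup would be cyclic and normal. Lemma \ref{lineLem}(3) would give $\mu(\beta)\leq1/p<\rho$.

\medskip\noindent\emph{Step 3: $H$ is a $b$-model.}

We use cohomological averaging, in the spirit of the parametrized families of coclass theory \cite{EL08}. Let $T:=\bigoplus_{p\mid|H|}\mathbb{Q}_p/\Z_p$, write $T[a]$ for its $a$-torsion subgroup, and identify $C$ with a subgroup of $T$. Set $d_0:=[H:C]$.

Let $C_p$ be the Sylow $p$-subgroup of $C$. If $|C_p|>2$, then $h\in H$ acts on $C_p$ as $\theta_p(h)a$, with a unique root of unity $\theta_p(h)\in\Z_p^*$ and some $a\in1+2p\Z_p$. Since $a^{d_0}$ acts trivially, $a$ centralizes $d_0C_p$. Set $\theta_p:=1$ if $|C_p|\leq2$. After replacing $C$ by $d_0C$, of bounded index $d$, the action of $H$ on $C$ is thus induced by an invariant homomorphism $\theta:H/C\to\Aut(T)$. We can therefore form the group
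\[\tilde H=TH:=(T\rtimes_\theta H)/\{(-c,c)\mid c\in C\}.\]
Extend $\beta$ to $\tilde H$ by letting it act on $T$ as an integer $u$, coprime to $|H|$, which induces $\beta|_C$.

Take a transversal of $C$ in $H$, with cocycle $f$. Then $df$ is the coboundary of a $C$-valued function. Dividing that function by $d$ in $T$, we can change the transversal by elements of $T[d|C|]$ so that its cocycle takes values in $T[d]$. This yields a subgroup $S_1\leq T[d|C|]H$ with $TS_1=\tilde H$ and $T\cap S_1=T[d]$.

Modulo $T[d]$, the subgroups $S_1$ and $\beta(S_1)$ are complements to $T$. They differ by a crossed homomorphism $\delta$ with values in $T[d|C|]/T[d]$, and $d\delta$ is the coboundary of an element of that group. Dividing by $d$ once more, we find $v\in T[d^2|C|]$ such that $\beta(S_1)$ and $vS_1v^{-1}$ agree modulo $T[d^2]$. Hence $S:=T[d^2]S_1$, of order $d^3$, admits the automorphism $\sigma(s):=v^{-1}\beta(s)v$, and
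\[\beta(xs)=\big(ux+(1-\theta(s))v\big)\sigma(s)\qquad(x\in T,\ s\in S).\]
Set $M:=d^2|C|$. Multiplication is an FDG homomorphism from $W=T[M]\rtimes_\theta S$ onto a subgroup of $\tilde H$ containing $H$. Its kernel $K$ consists of pairs $(x,s)$ with $d^2x=0$, and the preimage $U$ of $H$ contains $C=d^2T[M]$. So $H\cong U/K$ is a $b$-model, provided that $b$ is divisible by all possible values of $d^3$ and all primes allowed by Step 2.

\medskip\noindent\emph{Step 4: Proof of (2).}

Let $(H,\beta)$ be any $b$-model and $C$ the image of $b(\Z/M\Z)$ in $H$, so $[H:C]\leq b^2$. Set $j:=(b^2)!\,\phi(4b)$, choose $a$ with $2^a>j/\rho$, and set $e:=b^{a+1}$. Then $D$ is the group of $b^a$-th powers in $C$.

The automorphism $\beta^j$ is trivial on $H/C$ and raises the elements of $C$ to a power $y\equiv1\pmod{4b}$. For $h\in H$ and $c:=\beta^j(h)h^{-1}$, we have $\beta^{ji}(h)=c^{1+y+\dots+y^{i-1}}h$. By the full period criterion for linear congruential sequences \cite[Section 3.2.1.2]{Knu98}, these exponents cover all residues modulo $|C|$. So the $\beta$-cycle of $h$ is a union of at most $j$ cosets of $\langle c\rangle$.

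Suppose that $\cl(hD)\geq\rho|H/D|$. Then
\[\gcd([C:\langle c\rangle],b^a)=[C:\langle c\rangle D]\leq j/\rho<2^a.\]
All prime divisors of $|C|$ divide $b$, so $[C:\langle c\rangle]$ divides $b^a$. Thus $D\leq\langle c\rangle$ and $\cl(h)=|D|\cl(hD)$.

Now compare the terms belonging to $h$ in $\Lambda^*$ and in the formula (\ref{lcmEq}) for $\Lambda(\alpha)$. If either is at least $\rho|G|$, then $\cl(hD)\geq\rho|H/D|$, because $\pi_i(h)\leq|R_i|$. So the two terms are then equal, and (2) follows.\qed

\subsection{Proof of Theorem \ref{quarterTheo} and Corollary \ref{regCor}}

The $\mu$-values in the list are immediate. Let $(G,\alpha)$ be nontrivial and reduced, with $\mu(G)>\frac14$. We show by induction on $|G|$ that it is on the list. By Theorem \ref{knownTheo}(2), $G$ is solvable. By (\ref{defectEq}), $k:=k(G)\leq3$, and if $k=3$, then no type has $q\leq4$. By Proposition \ref{defectProp}(1), $F:=F(G)$ has index at most $3$.

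\medskip\noindent\textbf{Case I: Some type $\tau$ is isolated by a $\gamma$ whose order $w$ satisfies (\ref{isoEq}).}

We use the notation of the Splitting Lemma and begin with three observations. First, $\F_p(\zeta)=\F_q$. Otherwise $\zeta\neq1$ would lie in a proper subfield of order $q_0\geq3$, and $(q-1)/w\geq q_0+1>k$. Second, if $\bar H$ is the group induced by $H$ on $L/L'$, then $(L/L')\rtimes\bar H$ is a quotient of $G$ on which $\alpha$ has order $n(L/L')$. Hence
\begin{equation}\label{barEq}
|\bar H|<4\mu(L/L').
\end{equation}
Third:
\begin{itemize}
\item[($*$)] If $L$ and $\gamma$ centralize $L'$, then an automorphism of $L$ which commutes with $\gamma$ and is trivial on $L/L'$ is trivial.
\end{itemize}
Indeed, it is given by a $\gamma$-equivariant homomorphism $L/L'\to L'$.

\smallskip\noindent\emph{Subcase I.1: $q=p$.} By Lemma \ref{splitLem}(1), $L$ is nonabelian, $w=2$, and $L/L'$ is a line of $G/L'$. Being noncyclic, $L/L'$ has order $p^2$. Factor out $[L',L]$. Then $|L|=p^3$ and $L\cap H=L'$. By ($*$), $n(L)\mid p(p-1)$, and by the Step Lemma, $n(H)\mid p(p-1)n(G/L)$. Since $G=LH$, we get $\mu(G)\leq(p-1)/p^2<\frac14$, a contradiction.

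\smallskip\noindent\emph{Subcase I.2: $q>p$ and $\ell\geq2$.} By (\ref{isoEq}), $q=p^2$, $\ell=2$, $k=p$ and $w=q-1$. If $p=3$, then $L$ is abelian, since none of the possible eigenvalues $\zeta^2,\zeta^4,\zeta^6$ of $\gamma$ on $L'/[L',L]$ has order $1$ or $8$. If $p=2$, then $|L/L'|\neq4$. Otherwise $L$ would have order $4$ or maximal class, so it would be $(\Z/2\Z)^2$ or $\mathrm{Q}_8$, contrary to $\ell=2$. Thus $|L/L'|=p^4$ in both cases.

As $n(L/L')\mid p(p^2-1)$, (\ref{barEq}) forces $n(L/L')=p(p^2-1)$ and $\bar H=1$. So $G/L'\cong L/L'\times G/L$, where the first factor has defect $p$, and $\mu(G/L)>\frac23$.

Suppose that $L'\neq1$, so $p=2$, and take a chief factor $L'/Y$. It is central, as $\bar H=1$. Its eigenvalues under $\alpha$ lie in $\F_4$, and it is not of type $\tau$, so it is inert. By Proposition \ref{defectProp}(3), $k(G/Y)=k(G/L')=2$, so case (ii) of the Step Lemma holds. Then $G/L'$, and hence $G/L$, maps onto $(\Z/2\Z,\mathrm{id})$. This contradicts $\mu(G/L)>\frac23$.

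Hence $G=L\times H$. By Theorem \ref{knownTheo}(3), $H$ is a product of lines, so $H=1$. Via $\gamma$, the group $G$ is a module of length $2$ over the unramified quadratic extension of $\Z_p$, and $\alpha$ is linear of order $p(p^2-1)$. This gives point 4.

\smallskip\noindent\emph{Subcase I.3: $q>p$ and $\ell=1$.} By Lemma \ref{splitLem}(2), $L$ has class $2$, $L\cap H=L'$, and $\sqrt q-1$ divides $k$. Moreover, $H$ acts on $L/L'$ via an invariant homomorphism to $\F_q^*$.

If $q=16$, then $k=3$. As $\xi^5\in\F_4$ is an eigenvalue on $L'$ and no type has order $4$, we have $\xi^5=1$. By (\ref{barEq}), $\bar H=1$. So $L'$ contains an inert chief factor, and $2\mid k$, a contradiction.

If $q=9$, then $k=2$, $w=4$ and $|L'|=3$. Cubing is a $\gamma$-equivariant homomorphism $L/L'\to L'$, so $L$ has exponent $3$. If $\xi$ had order $4$, then $\bar H=1$ by (\ref{barEq}), so $L'$ would be inert and $3\mid k$. Hence $\xi$ has order $8$, $\alpha$ inverts $L'$, and $n(L)=8$ by ($*$). As $n(H)$ is even, $n(G)\leq4n(H)$, so $\mu(H)>\frac9{16}$. Now Theorem \ref{knownTheo}(3) applies to $H$. In particular, $H=[H,\alpha]$, so $\bar H=1$, and $H$ centralizes $L$ by ($*$). Lines of $H$ of even order would be lines of $G$. So $H$ is a single line containing $L'\cong\M(\F_3,-1)$, and we obtain point 7.

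If $q=4$, then $L\cong\mathrm{Q}_8$. By (\ref{barEq}), $|\bar H|<3$, so $\bar H=1$. By ($*$), $n(L)=3$ and $G$ is the central product of $L$ and $H$. From $|G|=4|H|$, we get $3\nmid n(H)$ and $\mu(H)>\frac13$. Suppose that $H$ is an extension of some $H_1$ by a line $(R,u,\theta)$. The generator $(x,h)$ of $L'$ is central and fixed. Hence $\theta(h)=1$, and $x$ is annihilated by $u-1$ and by all $\theta(h')-1$, so $x=0$. But then $R$ is a line of $G$ with complement $LH_1$. Thus $H$ is reduced. By induction, it is as in point 2, and we obtain point 3.

\medskip\noindent\textbf{Case II: Case I does not hold.}

By the Isolation Lemma, every type satisfies $q-1\mid k$. So either there are no types, or $k=2$ and the only type is $\M(\F_3,-1)$. We use the following consequence of Lemma \ref{stepLem}(1). If $X/Y$ is a $p$-chief factor with only trivial constituents, then
\begin{equation}\label{unipEq}
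k(G/X)\cdot|X/Y|/p\ \text{ divides }\ k(G/Y).
\end{equation}

\smallskip\noindent\emph{Subcase II.1: There are no types.} Then $n(G)=|G|/k$. Every nontrivial quotient has an inert top chief factor. So $k$ is a prime $r$, and every nontrivial quotient has defect $r$. In particular, $[G:F]\in\{1,r\}$, so the Sylow $p$-subgroup $P$ of $G$ is normal for each $p\neq r$.

Suppose that $P\neq1$, and let $|P/\Phi(P)|=p^d$. By (\ref{unipEq}), the chief factors in $P$ have order $p$. They are not inert, so $p$ is odd. As $n(G/\Phi(P))=p^dn(G/P)$, Lemma \ref{affLem}(2) gives $d=1$. Then $P$ is cyclic and $n(G)=|P|n(G/P)$, so $P$ is a line by Lemma \ref{lineLem}(3), a contradiction.

Thus $G$ is an $r$-group with $n(G)=|G|/r$, a situation studied by Berkovich \cite{Ber70}. For $r=2$, Theorem \ref{knownTheo}(4) gives point 2. Let $r=3$. The rank $d$ of $G/\Phi(G)$ satisfies $\lceil\log_3d\rceil\geq d-1$, so $d\leq2$. If $d=2$ and $|G|>9$, we may assume $|G|=27$ and $n(G)=9$. Choose generators with $\alpha(x)=xy$ and $\alpha(y)=yz$, where $z\in\Phi(G)$. Cubing is a homomorphism into the fixed central subgroup $\Phi(G)$, so $x^3=x^3y^3$. Then $\alpha^3(x)=xy^3z^3=x$ and $\alpha^3(y)=y$, a contradiction. So $G$ is cyclic or of order $9$, which gives point 5.

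\smallskip\noindent\emph{Subcase II.2: The only type is $\M(\F_3,-1)$, and $k=2$.} Then $n(G)=|G|/3$, and this number is even.

Suppose that $[G:F]\leq2$. Then $G/O_{2'}(F)$ is a $2$-group of order $|G|_2=n(G)_2$, on which $\alpha$ has order less than $n(G)_2$. Descending through the chief factors of odd order with the Step Lemma, we find
\[n(G/O_3(G))_2<n(G)_2=\max\big(n(G/O_3(G))_2,\,2\big).\]
So the $2$-part of $\alpha$ is an involution acting trivially on $G/O_3(G)$. It isolates the type and satisfies (\ref{isoEq}), contrary to the assumption of Case II.

Hence $[G:F]=3$, and $\alpha$ inverts $G/F$ because $3\nmid k$. Write $G=A\rtimes P$ with $A:=O_{3'}(F)$ and a Sylow $3$-subgroup $P$. The nilpotent residual of $G$ is $[A,P]\neq1$. Take a chief series through $A$ and $[A,P]$. A noncentral factor inside $A$ has centralizer $F$, so it is noncyclic, as $\alpha$ inverts $G/F$. The central factors inside $A$ are inert. By (\ref{unipEq}), there is exactly one noncentral factor $X/Y$ inside $A$, it has order $4$, and $k(G/X)=1$. By Proposition \ref{defectProp}(4), $X=A$, and so $A=[A,P]$.

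Now $P$ centralizes $Y$, so $Y\leq A'$ and $Y$ is central in $A$. If $Y\neq1$, then $A\cong\mathrm{Q}_8$ and $G/O_3(G)\cong\mathrm{SL}_2(3)$. This is impossible, since the automorphisms of that group have order at most $4$. So $|A|=4$ and $G/O_3(G)\cong\mathrm{A}_4$, on which $\alpha$ must have order $4$. Also, $k(G/A)=1$ means $\mu(G/A)=\frac23$, so $G/A\cong\M(R,u)$ as in point 6, by Theorem \ref{knownTheo}(3). Finally, $G$ is the fiber product of $G/O_3(G)$ and $G/A$ over $G/F$. This completes the induction.

\medskip\noindent\textbf{Regular cycles.}
By Lemma \ref{lineLem}, the FDGs $(G,\alpha)$ with $\mu(\alpha)>\frac14$ are exactly the extensions described in the theorem. We show that $\lambda(\alpha)=\mu(\alpha)$ for them.

Each $(H,\beta)$ on the list has an element $h$ on a regular cycle. In point 6, take a pair consisting of a $3$-cycle and a unit; the other groups are nilpotent. The subgroup $H_0:=H'[H,\beta]$ has index at most $3$, and all $\theta_i$ are trivial on it. If $H_0=H$, then all lines are of kind (a), and $\pi_i(h)=\pi_i$.

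Otherwise, we can choose $h\notin H_0$. Indeed, if $h\in H_0$, then $\mu(H_0)>\frac12$, so $H_0$ is abelian and $\beta$ is fixed-point-free on it. Then $\beta$ fixes some $h_1\notin H_0$, and we replace $h$ by $hh_1$. As $[H:H_0]$ is prime, we again have $\pi_i(h)=\pi_i$ for all $i$. Now apply (\ref{lcmEq}).

\medskip\noindent\textbf{Uniqueness.}
Let $\mu(G)>\frac14$, and let $L$ be any line of $G$. Its constituents are all isomorphic, and we claim that they do not occur in $Q:=G/L$. Suppose they do. For kind (a), we get $n(G)\leq n(Q)|L|/q$ and $\mu(Q)\leq1-\frac1q$, so $\mu(G)\leq(q-1)/q^2<\frac14$. For kind (b), $p$ divides $E(Q)=k(Q)n(Q)$, and hence also $k(G)=k(Q)\gcd(n(Q),|L|)$. The image of $\theta$ yields a second prime divisor of $k(G)$, contrary to $k(G)\leq3$.

So a line is a complemented abelian normal subgroup which has no inert chief factor and contains all constituents of one isomorphism class. In points 2, 3, 5, 6 and 7, there is no such subgroup of the form required by Definition \ref{lineDef}. In point 4, it would be the whole group, which is not a line. Hence the listed FDGs are reduced.

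Finally, let $G$ be an extension of a reduced FDG by lines $R_i$, set $A:=\prod_iR_i$, and suppose that $L$ is a further line of $G$. By the claim, $L$ and $A$ have no constituent in common. So $A$ centralizes $L$, and the projection of $G$ onto $L$ restricts to an FDG homomorphism $A\to L$, which must be trivial. Thus $A$ lies in the complement of $L$, and $LA/A$ is a line of $G/A$, a contradiction. Hence the $R_i$ are all the lines of $G$. They determine $G/A$, the rings $\Z[\alpha|_{R_i}]$ with their units $u_i$, and the $\theta_i$.\qed

\begin{proof}[Proof of Corollary \ref{regCor}]
The case $\mu(\alpha)>\frac14$ was just proved. If $\alpha$ has no regular cycle, then $\lambda(\alpha)\leq\frac12\mu(\alpha)\leq\frac18$.

For sharpness, take $\mathrm{Q}_8=\langle x,y\rangle$ with conjugation by $xy$. Extend it by the lines $(\Z/3\Z,1,\theta_1)$ and $(\Z/5\Z,1,\theta_2)$, where $\ker\theta_1=\langle x\rangle$ and $\ker\theta_2=\langle y\rangle$. The resulting group has order $120$, and (\ref{lcmEq}) gives $\ord(\alpha)=30$ and $\Lambda(\alpha)=\max(10,6,15)=15$. (That $120$ is the least order of an FDG without a regular cycle was shown in \cite{Bor14}.)
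\end{proof}

\subsection{Proof of Theorem \ref{valueTheo}}

For (1): We show $n(G)\preceq|G|$ by induction. If $n\preceq A$ and $n'\preceq A'$, then $\lcm(n,n')\preceq AA'$, and $cn\preceq cA$ for every positive integer $c$. So if $\Rad(G)\neq1$, the claim follows from the Step Lemma and Lemma \ref{affLem}(1).

If $\Rad(G)=1$, then $\langle\alpha\rangle$ acts faithfully on the socle of $G$. Consider the product $S^j$ of an $\alpha$-orbit of simple factors. On it, $\alpha$ has order $jo$, where $o$ is the order of an automorphism of $S$. Now apply Lemma \ref{wreathLem} to each orbit.

For (2): By (1) and $\Lambda(\alpha)\mid\ord(\alpha)$, both images lie in the given set. Conversely, take $\M(\Z/c\Z,1)\times\prod_i\M(\F_{q_i},\xi_i)$ with generators $\xi_i$ of $\F_{q_i}^*$.

For (3): Write a value which is at least $\rho$ as $\frac1{c'}\prod_i(1-1/q_i)$. Here
\[c':=\frac{c\prod_i(q_i-1)}{\lcm(q_1-1,\dots,q_s-1)}\leq\frac1\rho\]
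is an integer. Call $i$ exceptional if $q_i=2$, or $q_i$ is odd, or $\gcd(q_i-1,q_j-1)>1$ for some $j<i$. Each index of the first or third sort costs a factor of at least $2$, and all odd $q_i$ except the first are of the third sort. So the number of exceptional indices is bounded in terms of $\rho$. The remaining $q_i$ are powers $2^d$ with pairwise coprime exponents $d\geq2$.

Hence the values in $[\rho,1]$ lie in $X_\rho\cdot\mathcal{K}$, where $X_\rho$ is countable and compact, and $\mathcal{K}$ is the closure of the set of products $\prod_d(1-2^{-d})$ over pairwise coprime $d\geq2$. A pairwise coprime subset of $\{2,\dots,x\}$ has no more elements than there are primes up to $x$, that is, $o(x)$. So there are $2^{o(x)}$ such subsets. The factors with $d>x$ change a product by at most $2^{-x}$. Thus $\mathcal{K}$ is covered by $2^{o(x)}$ intervals of length $2^{-x}$ and has Hausdorff dimension $0$.

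The same follows for the compact set $X_\rho\cdot\mathcal{K}$ and, letting $\rho\to0$, for the closure of the image of $\lambda$. That closure has no isolated points by \cite[Theorem 1.1.10(1)]{Bor16}, so it is a Cantor set.

For (4): For each $c'\leq1/\rho$, we must solve $\prod_{i=1}^s(1-1/q_i)=c'\rho$ with boundedly many exceptional indices. The nonexceptional $q_i-1$ are odd, greater than $1$ and pairwise coprime. Each of their prime divisors divides the numerator of $c'\rho$ or an exceptional $q_j$. So $s$ is bounded computably. An equation $\prod_{i=1}^s(1-1/q_i)=y<1$ implies $\min_iq_i\leq s/(1-y)$. Hence the solutions are finite in number and can be found recursively. It remains to test whether one of them makes $c$ an integer.\qed

\section{Concluding remarks}

\subsection{Pseudorandom number generation}

Bors \cite[Subsection 4.1]{Bor16} asks whether groups beyond the classical ones yield useful generators. For generators which iterate an automorphism, Theorem \ref{valueTheo} settles the question of period length. Every possible ratio of the period to the number of states is already attained by vector generators over finite fields run in parallel, together with an idle cyclic factor.

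\subsection{Outlook}

The integers $b$ and $e$ produced by our proof are very large, and for $\rho\leq\frac14$ the description in Theorem \ref{allTheo} may list an isomorphism type more than once. We have not tried to optimize the bounds or to remove the repetitions. We also do not know whether every value of $\lambda$ below $1$ is followed by a gap, as $\frac12$ and $\frac34$ are.

\begin{thebibliography}{99}

\bibitem{Ber70} V.G.~Berkovich, Groups of order $p^n$ that admit an automorphism of order $p^{n-1}$, \emph{Algebra i Logika} \textbf{9}, 1970.

\bibitem{Bor14} A.~Bors, On finite groups where the order of every automorphism is a cycle length, arXiv:1412.8418.

\bibitem{Bor16} A.~Bors, Classification of finite group automorphisms with a large cycle, \emph{Comm. Algebra} \textbf{44}, 2016, arXiv:1410.2284.

\bibitem{Bor17} A.~Bors, Finite groups with an automorphism of large order, \emph{J. Group Theory} \textbf{20}, 2017, arXiv:1509.04607.

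\bibitem{Bor20} A.~Bors, Finite groups with an affine map of large order, arXiv:2004.10047.

\bibitem{EL08} B.~Eick and C.R.~Leedham-Green, On the classification of prime-power groups by coclass, \emph{Bull. Lond. Math. Soc.} \textbf{40}:274--288, 2008.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, Providence, RI, 1998.

\bibitem{GMPS} S.~Guest, J.~Morris, C.E.~Praeger and P.~Spiga, Affine transformations of finite vector spaces with large orders or few cycles, \emph{J. Pure Appl. Algebra} \textbf{219}, 2015, arXiv:1306.1368.

\bibitem{Hor74} M.V.~Horo\v{s}evski\u{\i}, On automorphisms of finite groups, \emph{Math. USSR Sb.} \textbf{22}(4):584--594, 1974.

\bibitem{Hup67} B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Knu98} D.E.~Knuth, \emph{The Art of Computer Programming, Vol.~2}, Addison-Wesley, Reading, MA, 3rd ed.~1998.

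\end{thebibliography}
\end{document}
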